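# On the Choi rank threshold and the success probability of probabilistic quantum error correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic quantum error correction restores an encoded state exactly whenever the decoder reports success. We determine how much general noise it can withstand. All noise channels of Choi rank at most $r$ on an $s$-dimensional system are probabilistically correctable for a $d$-dimensional logical system if and only if $r(d^2-1)<sd$. Earlier general guarantees required $s$ of order $dr^2$. A code is obtained by drawing a random decoder and solving one linear system. We also find the worst-case probability of success up to universal constants: for $s\ge 2dr$ it is of order $\min\{1,s/(dr^2)\}$. In particular, protecting $k$ logical qubits from an arbitrary known interaction with $m$ environment qubits takes exactly $k+m$ physical qubits.

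## I. Introduction

Quantum error correction (QEC) protects a logical system by embedding it in a larger physical one [1, 2]. When no structure is assumed for the noise, its natural measure is the Choi rank $r$, the dimension of the smallest environment that produces it. One then asks how large the physical dimension $s$ must be to protect a logical system of dimension $d$.

For perfect correction the answer is of order $dr^2$. Knill, Laflamme and Viola [3] showed that order $dr^4$ suffices. Recently Zhang [4] reduced this to $s\ge dr^2-1$, and Liu [5] obtained $s\ge r^2+1$ for $d=2$. On the other hand, some channels admit no perfect code when $s\le(d-1)r^2$ [6].

This paper concerns *probabilistic quantum error correction* (pQEC) [6–8], where the decoder may report a failure but must be exact otherwise. A simple example shows what can be hoped for. Split the physical space into $r$ blocks and let the environment measure which block is occupied. Even with postselection, the logical space must fit into one block. A guarantee for all noise therefore needs $s>(d-1)r$.

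Kukulski, Pawela and Puchała [6] developed pQEC for general noise. For the largest Choi rank $r(\mathcal X,\mathcal Y)$ up to which every channel is probabilistically correctable, they proved [6, Theorem 13]

$$
\left\lceil\sqrt{\frac{s}{d-1}}\right\rceil-1\le r(\mathcal X,\mathcal Y)<\frac{sd}{d^2-1}. \tag{1}
$$

They showed that ranks below the upper bound are correctable for Schur channels, for channels with a $d$-dimensional output, and almost surely for random channels. For arbitrary noise, the guarantees of [4–6] all need $s$ of order $dr^2$. It was left open in [6] to improve (1), to separate pQEC from perfect correction in general dimensions, and to find the worst-case probability of success.

We address these three questions. Theorem 1 shows that the upper bound in (1) is the exact threshold in all dimensions. Corollary 2 lists the dimensions in which pQEC tolerates a larger Choi rank than perfect correction. Theorem 3 gives matching upper and lower bounds, up to constants, on the worst-case probability for all $s\ge2dr$. It also gives a positive lower bound for all $s\ge dr$.

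Section II fixes the notation. Sections III and IV treat the threshold and the separation, and Section V treats the probability of success. Section VI specializes the results to qubits, and Section VII lists what remains open. All proofs are collected in Appendix A.

## II. Preliminaries

### A. Mathematical framework

We follow the notation of [6]. The logical space is $\mathcal X=\mathbb C^d$ and the physical space is $\mathcal Y=\mathbb C^s$, with $2\le d\le s$. Linear operators from $\mathcal X$ to $\mathcal Y$ form the space $\mathcal M(\mathcal X,\mathcal Y)$. The operator and Hilbert–Schmidt norms are $\|\cdot\|_\infty$ and $\|\cdot\|_2$, and $M^{-1}$ is the Moore–Penrose pseudo-inverse. A *coisometry* is an operator $R$ with $RR^\dagger=\mathbb 1$. A *subchannel* is a completely positive, trace non-increasing map.

A channel $\mathcal E$ on $\mathcal Y$ of Choi rank at most $r$ has Kraus operators $E_1,\dots,E_r$, some possibly zero. Its Stinespring isometry is $V=\sum_i|i\rangle\otimes E_i$. To each $R\in\mathcal M(\mathcal Y,\mathcal X)$ we attach the operator

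$$
F_R=(\mathbb 1\otimes R)V\in\mathcal M(\mathcal Y,\mathbb C^r\otimes\mathcal X),
$$

which is linear in $R$. If $R$ has rank one, then $F_R$ produces only product vectors:

$$
F_{|x\rangle\langle w|}|u\rangle=|c(w,u)\rangle\otimes|x\rangle,\qquad |c(w,u)\rangle:=\sum_i\langle w|E_i|u\rangle\,|i\rangle. \tag{2}
$$

The vector $|c(w,u)\rangle$ does not depend on $|x\rangle$. This observation underlies most of our constructions.

### B. Problem formulation

An error-correcting scheme consists of an encoding subchannel $\mathcal S$ and a decoding subchannel $\mathcal R$ with $\mathcal R\mathcal E\mathcal S=p\,\mathcal I_{\mathcal X}$. Let $(S_k)$ and $(R_j)$ be their Kraus operators. By [6, Theorem 1], this identity is equivalent to

$$
R_jE_iS_k=c_{jik}\mathbb 1_{\mathcal X}\quad\text{for all } i,j,k,\qquad p=\sum_{i,j,k}|c_{jik}|^2. \tag{3}
$$

Let $p(\mathcal E)$ be the largest attainable $p$. The channel is *probabilistically correctable* if $p(\mathcal E)>0$ and *perfectly correctable* if $p(\mathcal E)=1$. By (3) and rescaling, the first property holds exactly when there are $R$, $S$ and $|c\rangle\ne0$ with

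$$
F_RS=|c\rangle\otimes\mathbb 1_{\mathcal X}. \tag{4}
$$

We write $r(\mathcal X,\mathcal Y)$ for the largest $r$ such that all channels of Choi rank at most $r$ are probabilistically correctable. The number $r_1(\mathcal X,\mathcal Y)$ is defined in the same way for perfect correction. The worst-case probability of success is

$$
p_*(d,s,r)=\inf\{p(\mathcal E):\ \mathcal E\text{ is a channel on }\mathcal Y\text{ of Choi rank at most }r\}.
$$

## III. Choi rank threshold of the pQEC procedure

Equation (4) is bilinear in $R$ and $S$. The next theorem shows that no search over $R$ is needed.

**Theorem 1.** *The following statements hold.*

*(A) Let $r(d^2-1)<sd$ and let $\mathcal E$ have Choi rank at most $r$. If $R$ maximizes $\operatorname{rank}F_R$, as almost every $R$ does, then the linear system (4) has a solution $(S,|c\rangle)$ with $|c\rangle\ne0$.*

*(B) If $r(d^2-1)\ge sd$, then some channel of Choi rank at most $r$ is not probabilistically correctable.*

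*Consequently,*

$$
r(\mathcal X,\mathcal Y)=\left\lceil\frac{sd}{d^2-1}\right\rceil-1 .
$$

The proof is given in Appendix A.2. Part (B) is [6, Proposition 12(B)]. We derive it again from a lemma that we also need later.

Part (A) is new. When $F_R$ is injective, the count of unknowns from [6, Proposition 12(A)] applies. When $F_R$ has a kernel, that count may yield only solutions with $|c\rangle=0$. In this case we use the classical fact that, in a linear space of matrices, every element maps the kernel of an element of maximal rank into its image [9]. Combined with (2), it turns any kernel vector into a code.

## IV. Advantage of the pQEC procedure

In [6], the inequality $r_1(\mathcal X,\mathcal Y)<r(\mathcal X,\mathcal Y)$ was established for $d=2$, $s=4$. Theorem 1 decides all cases.

**Corollary 2.** *If $s\ge2d$, then $r_1(\mathcal X,\mathcal Y)<r(\mathcal X,\mathcal Y)$. If $s<2d$, both numbers equal $1$. Moreover,*

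$$
r(\mathcal X,\mathcal Y)\ge\left\lfloor\tfrac{d}{d+1}\,r_1(\mathcal X,\mathcal Y)^2\right\rfloor .
$$

The proof is given in Appendix A.3. By [4], $r_1(\mathcal X,\mathcal Y)\ge\lfloor\sqrt{s/d}\rfloor$. So the advantage of postselection is quadratic, and no larger.

## V. Worst-case probability of success

Theorem 1 leaves open whether $p(\mathcal E)$ can be arbitrarily small. The next theorem describes the range between $s\approx dr$, where correction becomes possible, and $s\approx dr^2$, where it becomes perfect.

**Theorem 3.** *Let $s\ge dr$.*

*(A) If $s\ge2dr$, then*

$$
\frac1{21}\min\left\{1,\frac{s}{dr^2}\right\}\le p_*(d,s,r)\le\min\left\{1,\frac{80\,s}{dr^2}\right\}.
$$

*The upper bound holds for all $s\ge dr$.*

*(B) If $s>dr$, then $p_*(d,s,r)\ge\max\left\{\dfrac{s-dr}{rs},\dfrac1{r^2}\right\}$.*

*(C) If $s=dr$, then $p_*(d,s,r)\ge\dfrac1{90r^2}$.*

The proof is given in Appendix A.9 and combines the four propositions below. Call $\mathcal E$ *regular* if $F_R$ is surjective for some $R$. We will see that lower bounds need only be proved for regular channels.

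### A. Noise with a concentrated output

The first construction is a quantitative form of Theorem 1. Maximal rank is replaced by maximal volume $\det F_RF_R^\dagger$.

**Proposition 4.** *Let $s>dr$ and let $\mathcal E$ be regular. There is a projector $\Pi$ of rank $s-dr$ such that $p(\mathcal E)\ge\|\mathcal E(\Pi)\|_\infty/r$.*

The proof is given in Appendix A.5. The decoder has one Kraus operator. The encoder in general prepares mixed states, a possibility first pointed out in [6, Section V].

### B. Noise with a spread output

Proposition 4 is weak when $\mathcal E(\Pi)$ has no large eigenvalue. In that case a decoder with several Kraus operators does better.

**Proposition 5.** *Let $1\le l\le r$ be an integer and let $\Pi$ be a projector of rank greater than $4dlr$. If $\|\mathcal E(\Pi)\|_\infty\le l/4$, then $p(\mathcal E)\ge l/(2r)$.*

The proof is given in Appendix A.6. We impose only $l$ rows of the Knill–Laflamme conditions, solve them with Zhang's compression theorem [4], and show that a suitable choice of rows carries enough probability.

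### C. The square case

For $s=dr$ the operator $F_R$ is square. Its smallest singular direction takes the place of the kernel.

**Proposition 6.** *If $s=dr$ and $\mathcal E$ is regular, then $p(\mathcal E)\ge1/(90r^2)$.*

The proof is given in Appendix A.7.

### D. Noise channels that are hard to correct

**Proposition 7.** *For $s\ge dr$ there is a channel of Choi rank at most $r$ with $p(\mathcal E)\le80s/(dr^2)$.*

The proof is given in Appendix A.8. The channel has an output of dimension about $dr/2$. A dimension count limits every scheme to a small subspace of the environment. Random subspaces are highly entangled, in the spirit of [10], so no such subspace of the environment carries much probability. The bound covers all schemes, including those with mixed state encoding.

## VI. Example: pQEC codes for qubit registers

Suppose that $k\ge1$ logical qubits are stored in $n\ge k$ physical qubits. The noise is a known unitary interaction with $m$ environment qubits prepared in a pure state. Thus $d=2^k$, $s=2^n$ and $r=2^m$.

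**Corollary 8.** *All such noise channels are probabilistically correctable if and only if $n\ge k+m$. For $n=k+m$ we have $p_*\ge4^{-m}/90$. For $k+m<n\le k+2m$ we have*

$$
\tfrac1{21}\,2^{\,n-k-2m}\le p_*\le80\cdot2^{\,n-k-2m}.
$$

The proof is given in Appendix A.9. The general guarantees of [4–6] need $n=k+2m$, so the number of additional qubits is halved. Between these two values, each further qubit doubles the worst-case probability, up to the overall constants. The two-qubit code of [6] is the case $k=m=1$. There an optimal scheme needs at most $360$ transmissions on average, a crude bound but one that holds for every such noise.

Theorem 1 gives the following procedure. Its normalization step is taken from [6].

**Algorithm 9.** *Input:* Kraus operators $E_1,\dots,E_r$, where $r(d^2-1)<sd$.

1. Draw $R\in\mathcal M(\mathcal Y,\mathcal X)$ with independent complex Gaussian entries.
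2. Solve the linear equations $RE_iS=c_i\mathbb 1_{\mathcal X}$ for $(S,c)$, and select a solution with $c\neq0$.
3. Put $Q=S^\dagger S$, $S'=SQ^{-1/2}$ and $R'=Q^{1/2}R/\|Q^{1/2}R\|_\infty$.
4. Encode with the isometry $S'$. Decode with a measurement whose accepting Kraus operator is $R'$.

Step 2 succeeds almost surely. The scheme accepts with probability $\|c\|^2/\|Q^{1/2}R\|_\infty^2>0$ and then returns the input exactly. We do not claim that this simple procedure attains the bounds of Theorem 3.

## VII. Discussion

We found the exact Choi rank up to which all noise is probabilistically correctable, and the dimensions in which it exceeds its counterpart for perfect correction. We also found the order of the worst-case probability of success. By Theorem 3(A) and (B), this order is $\min\{1,s/(dr^2)\}$ whenever $s\ge(1+\varepsilon)dr$, with constants depending only on $\varepsilon>0$.

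Some questions remain close to the threshold. At $s=dr$ our bounds place $p_*$ between the orders $r^{-2}$ and $r^{-1}$. In the window $dr-r/d<s<dr$, which is empty for $r\le d$, every channel is correctable, but we have no lower bound on $p(\mathcal E)$ that is uniform in $\mathcal E$. Finally, the constants in Theorem 3 have not been optimized.

## Appendix A

### A.1. Solutions for generic noise

Let $G=\sum_{i=1}^r|i\rangle\otimes G_i$ with $G_i\in\mathcal M(\mathcal Y,\mathbb C^z)$. An *$l$-fold solution* for $G$ consists of operators $S,R_1,\dots,R_l$ and an $l\times r$ matrix $C$ of rank $l$ such that $R_jG_iS=C_{ji}\mathbb 1_{\mathcal X}$ for all $i,j$.

If $G$ is injective and $z\le s$, we regard $\mathbb C^z$ as a subspace of $\mathcal Y$. We then write $\mathcal E_G$ for the channel with Stinespring isometry $G(G^\dagger G)^{-1/2}$. An $l$-fold solution for this isometry yields one for $G$.

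**Lemma 10.** *If $1\le l\le r$ and $l(d^2r-zd-r+l)>d(s-d)$, then almost every $G$ has no $l$-fold solution.*

*Proof.* In any solution $S$ is injective. Replacing $(S,R_j)$ by $(Sg,g^{-1}R_j)$ with invertible $g$, we may assume that some $d$ rows of $S$ form the identity matrix. Taking linear combinations of the $R_j$, we may assume that some $l$ columns of $C$ form the identity matrix. The operator $\hat R=\sum_j|j\rangle\otimes R_j$ is surjective, because $\hat RG_iS=C|i\rangle\otimes\mathbb 1$ and the columns of $C$ span $\mathbb C^l$.

Fix one of the finitely many choices of these rows and columns. The triples $(S,\hat R,C)$ with $\hat R$ surjective form a complex manifold of dimension $d(s-d)+zdl+l(r-l)$, or the empty set. For each triple, the map $G_i\mapsto\hat RG_iS$ is onto a space of dimension $ld^2$. Hence the equations impose $rld^2$ independent affine conditions on $G$.

The solutions $(G,S,\hat R,C)$ therefore form a manifold of dimension

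$$
rzs-rld^2+d(s-d)+zdl+l(r-l)<rzs .
$$

Its projection to the $rzs$-dimensional space of all $G$ has measure zero. ∎

### A.2. Proof of Theorem 1

(A) The maximal rank is attained outside the zero set of a nonzero minor, hence for almost every $R$. Fix a maximizer $R$.

Suppose first that $F_R$ is injective. System (4) consists of $rd^2$ homogeneous linear equations in $sd+r>rd^2$ unknowns, so it has a solution $(S,|c\rangle)\neq0$. If $|c\rangle$ were zero, injectivity would give $S=0$. Thus $|c\rangle\ne0$.

Suppose now that $F_R|u\rangle=0$ for some $|u\rangle\ne0$. Since $V|u\rangle\neq0$, there is $|w\rangle$ with $|c\rangle:=|c(w,u)\rangle\ne0$. We claim that

$$
|c\rangle\otimes|x\rangle\in\operatorname{im}F_R\qquad\text{for every }|x\rangle\in\mathcal X. \tag{5}
$$

Assume that this fails for some $|x\rangle$. Choose $|y_1\rangle,\dots,|y_q\rangle$ whose images form a basis of $\operatorname{im}F_R$, and put $R_t=R+t|x\rangle\langle w|$. By (2), for $t\ne0$ the image of $F_{R_t}$ contains

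$$
F_{R_t}|y_1\rangle,\ \dots,\ F_{R_t}|y_q\rangle,\qquad t^{-1}F_{R_t}|u\rangle=|c\rangle\otimes|x\rangle .
$$

As $t\to0$, these $q+1$ vectors tend to a linearly independent family. So $\operatorname{rank}F_{R_t}>q$ for small $t\neq0$, which contradicts maximality.

By (5), the operator $S=F_R^{-1}(|c\rangle\otimes\mathbb 1)$ solves (4).

(B) For $z=d$ and $l=1$, the hypothesis of Lemma 10 reads $r(d^2-1)+1>sd$, and so it holds. Moreover $rd>s$, so almost every $G$ is injective. For almost every $G$, the channel $\mathcal E_G$ thus has no solution of (4) with $|c\rangle\ne0$. ∎

### A.3. Proof of Corollary 2

Write $a=r_1(\mathcal X,\mathcal Y)$ and $b=r(\mathcal X,\mathcal Y)$, so that $1\le a\le b$. By [6, Lemma 10], $s>(d-1)a^2$. Hence $sd/(d^2-1)>a^2d/(d+1)$, and Theorem 1 gives $b\ge\lfloor a^2d/(d+1)\rfloor$.

If $s<2d$, then $sd\le2d^2-d\le2(d^2-1)$, so $a=b=1$. Let now $s\ge2d$.

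- If $a=1$, then $2(d^2-1)<sd$ gives $b\ge2$.
- If $a=2$, then $sd\ge(4d-3)d>3(d^2-1)$ gives $b\ge3$.
- If $a\ge3$, then $b\ge\lfloor2a^2/3\rfloor>a$. ∎

### A.4. Encoding for a given decoder

**Lemma 11.** *Let $R$ be a coisometry such that $F=F_R$ is surjective. Suppose that vectors $|c_k\rangle\in\mathbb C^r$ and a number $\lambda>0$ satisfy*

$$
\sum_k\big\|F^{-1}(|c_k\rangle\otimes|x\rangle)\big\|^2\le\lambda\qquad\text{for all unit }|x\rangle\in\mathcal X.
$$

*Then $p(\mathcal E)\ge\lambda^{-1}\sum_k\|c_k\|^2$.*

*Proof.* The operators $S_k=\lambda^{-1/2}F^{-1}(|c_k\rangle\otimes\mathbb 1)$ satisfy $\sum_kS_k^\dagger S_k\le\mathbb 1$ and $FS_k=\lambda^{-1/2}|c_k\rangle\otimes\mathbb 1$. Apply (3) with the single decoding operator $R$. ∎

For a regular channel, a coisometry as in Lemma 11 exists. Indeed, if $F_R$ is surjective, then so is $R$, and we may pass to $(RR^\dagger)^{-1/2}R$.

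We will perturb such a coisometry as follows. Take unit vectors $|x\rangle\in\mathcal X$ and $|w\rangle\in\ker R$. For $t\in\mathbb C$ put

$$
R_t=R+t|x\rangle\langle w|,\qquad g_t=(\mathbb 1+|t|^2|x\rangle\langle x|)^{1/2},\qquad T=F^{-1}F_{|x\rangle\langle w|}.
$$

Since $R_tR_t^\dagger=g_t^2$, the operator $\tilde R_t=g_t^{-1}R_t$ is a coisometry. We have

$$
F_{R_t}=F(\mathbb 1+tT)=(\mathbb 1\otimes g_t)F_{\tilde R_t},\qquad\det(\mathbb 1\otimes g_t)^2=(1+|t|^2)^r. \tag{6}
$$

By (2), $T|u\rangle=F^{-1}(|c(w,u)\rangle\otimes|x\rangle)$ for all $|u\rangle$, and $\operatorname{rank}T\le r$.

### A.5. Proof of Proposition 4

Let $R$ maximize $\det F_RF_R^\dagger$ over the compact set of coisometries. By regularity the maximum is positive, so $F=F_R$ is surjective. Let $\Pi$ be the projector onto $\ker F$, which has dimension $s-dr$.

Put $\eta=\|\mathcal E(\Pi)\|_\infty>0$, and let $|w\rangle$ be a unit eigenvector of $\mathcal E(\Pi)$ with eigenvalue $\eta$. Since $RE_i\Pi=0$ for all $i$, we have $|w\rangle\in\ker R$. Fix a unit vector $|x\rangle$. Maximality and (6) give

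$$
\log\frac{\det F_{R_t}F_{R_t}^\dagger}{\det FF^\dagger}\le r\log(1+|t|^2)\le r|t|^2. \tag{7}
$$

Let $W$ be an isometry onto $(\ker F)^\perp$, so that $WW^\dagger+\Pi=\mathbb 1$ and $F=(FW)W^\dagger$. Put $T_0=W^\dagger TW$. The ratio in (7) equals

$$
\det\!\big[(\mathbb 1+tT_0)(\mathbb 1+tT_0)^\dagger+|t|^2W^\dagger T\Pi T^\dagger W\big].
$$

The image of $T$ lies in $(\ker F)^\perp$. Hence the logarithm of this determinant is

$$
\log|\det(\mathbb 1+tT_0)|^2+|t|^2\|T\Pi\|_2^2+O(|t|^3).
$$

The first term is harmonic near $t=0$ and vanishes at $t=0$. Averaging (7) over the phase of $t$ and letting $|t|\to0$, we obtain $\|T\Pi\|_2^2\le r$.

Take an orthonormal basis $(|u_k\rangle)$ of $\ker F$ and put $|c_k\rangle=|c(w,u_k)\rangle$. For every unit $|x\rangle$ we have shown that

$$
\sum_k\big\|F^{-1}(|c_k\rangle\otimes|x\rangle)\big\|^2=\|T\Pi\|_2^2\le r.
$$

Also $\sum_k\|c_k\|^2=\langle w|\mathcal E(\Pi)|w\rangle=\eta$. Lemma 11 gives $p(\mathcal E)\ge\eta/r$. ∎

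### A.6. Proof of Proposition 5

The following lemma is a slightly weakened form of Zhang's theorem [4]. We include the second-variation argument, which is the method of [4, 5], to keep the paper self-contained.

**Lemma 12 (Zhang).** *Let $H_1,\dots,H_m$ be Hermitian operators on a space of dimension greater than $d(m+1)$. There is an isometry $S$ from $\mathcal X$ into this space with $S^\dagger H_aS\propto\mathbb 1_{\mathcal X}$ for all $a$.*

*Proof.* Let $B_a=S^\dagger H_aS$, and let $B_a^\circ$ be its traceless part. Choose an isometry $S$ minimizing $f(S)=\sum_a\|B_a^\circ\|_2^2$. There is a unit vector $|u\rangle$ orthogonal to the images of $S$ and of all $H_aS$. Put $h_a=\langle u|H_a|u\rangle$.

For a unit vector $|x\rangle$ and $P_x=|x\rangle\langle x|$, the operator

$$
S_\theta=S\big(\mathbb 1-(1-\cos\theta)P_x\big)+\sin\theta\,|u\rangle\langle x|
$$

is an isometry, and

$$
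S_\theta^\dagger H_aS_\theta=B_a+\theta^2\big(h_aP_x-\tfrac12(B_aP_x+P_xB_a)\big)+O(\theta^4).
$$

Summing $f(S_\theta)-f(S)\ge0$ over an orthonormal basis of vectors $|x\rangle$ gives

$$
0\le2\theta^2\sum_a\operatorname{tr}\big[B_a^\circ(h_a\mathbb 1-B_a)\big]+O(\theta^4)=-2\theta^2f(S)+O(\theta^4).
$$

Hence $f(S)=0$. ∎

We turn to the proposition. For $r=1$ the noise is unitary, so assume $r\ge2$. Put $N=\operatorname{rank}\Pi$.

*Choice of the rows.* Let $P$ be a Haar-random projector of rank $l$ on $\mathbb C^r$, and put

$$
Q=\Pi V^\dagger(P\otimes\mathbb 1)V\Pi=\sum_{i,j}P_{ij}\,\Pi E_i^\dagger E_j\Pi .
$$

Then $\mathbb E\operatorname{tr}Q=Nl/r$. By unitary invariance,

$$
\mathbb E\,P_{ij}P_{km}=\alpha\,\delta_{ij}\delta_{km}+\beta\,\delta_{im}\delta_{jk},
$$

where $\alpha r^2+\beta r=l^2$ and $\alpha r+\beta r^2=l$. These equations give

$$
0\le\beta=\frac{l(r-l)}{r(r^2-1)}\le\frac l{r^2},\qquad\alpha\le\frac{l^2}{r^2}.
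$$

Since $\operatorname{tr}[\mathcal E(\Pi)^2]\le N\|\mathcal E(\Pi)\|_\infty\le Nl/4$, we obtain

$$
\mathbb E\operatorname{tr}Q^2=\alpha N+\beta\operatorname{tr}[\mathcal E(\Pi)^2]\le\frac54\,\frac{l^2}{r^2}N .
$$

Therefore

$$
\mathbb E\operatorname{tr}\Big(Q-\frac{3l}{2r}\Pi\Big)^2\le\Big(\frac54-3+\frac94\Big)\frac{l^2}{r^2}N=\frac{l^2}{r^2}\cdot\frac N2 .
$$

Fix a projector $P$ for which the trace is at most this value. On $\operatorname{im}\Pi$, each eigenvalue of $Q$ below $l/(2r)$ contributes more than $l^2/r^2$ to the trace. So there is a subspace $\mathcal W\subset\operatorname{im}\Pi$ of dimension at least $N/2>2dlr$ on which $Q\ge l/(2r)$. After a unitary change of the Kraus operators, we may assume $P=\sum_{j\le l}|j\rangle\langle j|$.

*Construction of the scheme.* The operators $E_j^\dagger E_i$ with $j\le l$ and $i\le r$ lie in the complex span of $l^2+2l(r-l)\le2lr-1$ Hermitian operators. Apply Lemma 12 to their compressions to $\mathcal W$. We get an isometry $S:\mathcal X\to\mathcal W$ with

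$$
S^\dagger E_j^\dagger E_iS=M_{ji}\mathbb 1_{\mathcal X}\qquad(j\le l,\ i\le r),\qquad\sum_{j\le l}M_{jj}\ge\frac l{2r}.
$$

Mixing $E_1,\dots,E_l$ unitarily, we may assume that $[M_{ji}]_{j,i\le l}$ is diagonal. For $j\le l$ with $M_{jj}>0$, put $R_j=M_{jj}^{-1/2}(E_jS)^\dagger$. The operators $R_j^\dagger R_j$ are mutually orthogonal projectors, so the $R_j$ define a subchannel. Moreover $R_jE_iS=M_{jj}^{-1/2}M_{ji}\mathbb 1$. Keeping only the terms $i=j$ in (3) gives $p(\mathcal E)\ge\sum_{j\le l}M_{jj}\ge l/(2r)$. ∎

### A.7. Proof of Proposition 6

Identify $\mathcal Y$ with $\mathbb C^r\otimes\mathcal X$. Let $R$ maximize the continuous function

$$
h(R)=|\det F_R|\;\|\operatorname{adj}F_R\|_\infty
$$

over coisometries, where $\operatorname{adj}$ denotes the adjugate. For invertible $F_R$ we have $h(R)=|\det F_R|^2\|F_R^{-1}\|_\infty$. The maximum is positive, so $F=F_R$ is invertible.

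Let $\sigma$ be the smallest singular value of $F$, and let $|u\rangle$ be a unit vector with $\|F|u\rangle\|=\sigma$. Lemma 11 with a single unit vector $|c\rangle$ gives

$$
p(\mathcal E)\ge\sigma^2. \tag{8}
$$

Fix unit vectors $|x\rangle$ and $|w\rangle\in\ker R$. From (6) and $\|g_t^{-1}\|_\infty\le1$ we get $h(R_t)\le(1+|t|^2)^rh(R)$. In addition,

$$
\|F_{R_t}^{-1}\|_\infty\ge\sigma^{-1}\big\|F_{R_t}^{-1}F|u\rangle\big\|=\sigma^{-1}\big\|(\mathbb 1+tT)^{-1}|u\rangle\big\|.
$$

Hence, whenever $\mathbb 1+tT$ is invertible,

$$
|\det(\mathbb 1+tT)|^2\,\big\|(\mathbb 1+tT)^{-1}|u\rangle\big\|\le(1+|t|^2)^r. \tag{9}
$$

Write $T|u\rangle=\gamma|u\rangle+|y\rangle$ with $|y\rangle\perp|u\rangle$. We bound the two parts separately.

*Small $t$.* The function $\varphi(t)=\langle u|(\mathbb 1+tT)^{-1}|u\rangle$ is holomorphic near $0$, with $\varphi(0)=1$ and $\varphi'(0)=-\gamma$. The component of $(\mathbb 1+tT)^{-1}|u\rangle$ orthogonal to $|u\rangle$ is $-t|y\rangle+O(|t|^2)$. The logarithm of (9) therefore gives

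$$
2\log|\det(\mathbb 1+tT)|+\log|\varphi(t)|+\tfrac12|t|^2\|y\|^2\le r|t|^2+O(|t|^3).
$$

The terms of first order in $t$ must cancel, so $\gamma=2\operatorname{tr}T$. Averaging over the phase of $t$ gives $\|y\|^2\le2r$.

*Arbitrary $t$.* The polynomial $q(t)=\langle u|\operatorname{adj}(\mathbb 1+tT)|u\rangle$ has $q(0)=1$. By (9) and continuity,

$$
|\det(\mathbb 1+tT)|\,|q(t)|\le e^{r|t|^2}\qquad\text{for all }t.
$$

Let $\mu_1,\mu_2,\dots$ be the eigenvalues of $T$ in order of decreasing modulus. At most $r$ of them are nonzero. Average the logarithm of the last inequality over the circle $|t|=\rho$. By Jensen's formula, the mean of $\log|q|$ is nonnegative, and we obtain

$$
\sum_j\max\{0,\log(\rho|\mu_j|)\}\le r\rho^2 .
$$

In particular $j\log(\rho|\mu_j|)\le r\rho^2$. Choosing $\rho^2=j/(2r)$ gives $|\mu_j|\le\sqrt{2er/j}$. Summing over $j\le r$ yields $|\operatorname{tr}T|\le2\sqrt{2e}\,r$. Hence $|\gamma|^2\le32e\,r^2<87r^2$.

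*The encoding.* Project the vectors $E_i|u\rangle$ onto $\ker R$. Let $(|w_k\rangle)$ be an orthonormal basis of the span of these projections; it has at most $r$ elements. Put $|c_k\rangle=|c(w_k,u)\rangle$. Then

$$
\sum_k\|c_k\|^2=1-\sum_i\|RE_i|u\rangle\|^2=1-\sigma^2 .
$$

For fixed $|x\rangle$, the number $\gamma$ is a conjugate-linear functional of $|w\rangle\in\ker R$, with squared norm at most $87r^2$. By Bessel's inequality $\sum_k|\gamma(w_k)|^2\le87r^2$, and so

$$
\sum_k\big\|F^{-1}(|c_k\rangle\otimes|x\rangle)\big\|^2\le87r^2+r\cdot2r=89r^2 .
$$

Lemma 11 gives $89r^2p(\mathcal E)\ge1-\sigma^2$. Adding (8), we get $(89r^2+1)\,p(\mathcal E)\ge1$. ∎

### A.8. Proof of Proposition 7

We use two standard Gaussian estimates [11, 12]. Let $G$ be an $N\times n$ matrix, $N\ge n$, with independent real standard Gaussian entries. Then

$$
\sqrt N-\sqrt n\le\mathbb E\,\sigma_{\min}(G)\le\mathbb E\|G\|_\infty\le\sqrt N+\sqrt n. \tag{10}
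$$

For subsets $A$ and $B$ of the unit spheres of $\mathbb R^N$ and $\mathbb R^n$, the Chevet–Gordon inequality states that

$$
\mathbb E\sup_{\phi\in A,\,u\in B}\langle\phi,Gu\rangle\le\omega(A)+\omega(B). \tag{11}
$$

Here $\omega(A)=\mathbb E\sup_{\phi\in A}\langle\phi,g\rangle$ for a standard Gaussian vector $g$.

We may assume $80s<dr^2$, since otherwise there is nothing to prove. Then $r>80$. Put

$$
z=\lfloor dr/2\rfloor,\qquad l=\lfloor4s/(dr)\rfloor .
$$

These numbers satisfy $r\le z\le s$, $\ z\ge0.45\,dr$, $\ s<rz/36$, $\ lz\le2s$ and $2l<r$.

*Choice of the channel.* For $G\in\mathcal M(\mathcal Y,\mathbb C^r\otimes\mathbb C^z)$ define

$$
\nu(G)=\max\big\{\|(P\otimes\mathbb 1)G\|_\infty:\ P\text{ is a projector on }\mathbb C^r,\ \operatorname{rank}P\le l\big\}.
$$

Let $G$ be real Gaussian. Every such $P$ is dominated by a real projector of rank at most $2l$, obtained from the real and imaginary parts of its image. So $\nu(G)$ is at most the supremum in (11), where $B$ is the whole sphere and $A$ consists of the real $r\times z$ matrices of unit Hilbert–Schmidt norm and rank at most $2l$.

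Matrices in $A$ have trace norm at most $\sqrt{2l}$. By (10),

$$
\omega(A)\le\sqrt{2l}\,(\sqrt r+\sqrt z)\le2\sqrt{2lz}\le4\sqrt s .
$$

As $\omega(B)\le\sqrt s$, we get $\mathbb E\,\nu(G)\le5\sqrt s$. Also $\mathbb E\,\sigma_{\min}(G)>\frac56\sqrt{rz}$ by (10). Therefore some $G$ satisfies

$$
\nu(G)<\kappa\,\sigma_{\min}(G),\qquad\kappa:=6\sqrt{s/(rz)}. \tag{12}
$$

Condition (12) is open in the space of complex $G$. Furthermore,

$$
(l+1)(d^2r-zd-r+l+1)\ge(l+1)\,\frac{d^2r}{4}>sd .
$$

By Lemma 10 we can choose $G$ that satisfies (12) and has no $(l+1)$-fold solution. The Stinespring isometry $V=G(G^\dagger G)^{-1/2}$ of $\mathcal E_G$ then has $\nu(V)<\kappa$.

*Bound on every scheme.* Consider a scheme (3) for $\mathcal E_G$, and put $|c_{jk}\rangle=\sum_ic_{jik}|i\rangle$. For fixed $k$ these vectors span a space of dimension at most $l$, since $l+1$ independent ones would give an $(l+1)$-fold solution. Let $P_k$ be the projector onto this space.

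For a unit vector $|x\rangle$ we have $(P_k\otimes R_j)VS_k|x\rangle=|c_{jk}\rangle\otimes|x\rangle$. Using $\sum_jR_j^\dagger R_j\le\mathbb 1$ and $\sum_kS_k^\dagger S_k\le\mathbb 1$, we obtain

$$
p=\sum_{j,k}\big\|(P_k\otimes R_j)VS_k|x\rangle\big\|^2\le\sum_k\big\|(P_k\otimes\mathbb 1)VS_k|x\rangle\big\|^2\le\kappa^2=\frac{36s}{rz}\le\frac{80s}{dr^2}.\qquad∎
$$

### A.9. Proofs of Theorem 3 and Corollary 8

*Proof of Theorem 3.* The upper bound is Proposition 7.

For the lower bounds we first reduce to regular channels. Fix a coisometry $R$. Since $s\ge dr$, the operators $G\in\mathcal M(\mathcal Y,\mathbb C^r\otimes\mathcal Y)$ for which $(\mathbb 1\otimes R)G$ is surjective are dense. Approximating $V$ by such $G$ and passing to $G(G^\dagger G)^{-1/2}$ shows that every $\mathcal E$ is a limit of regular channels $\mathcal E_n$ of Choi rank at most $r$. The sets of subchannels are compact, so optimal schemes for $\mathcal E_n$ converge along a subsequence to a scheme for $\mathcal E$. Thus any lower bound valid for all regular channels also holds for $\mathcal E$. From now on $\mathcal E$ is regular.

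Part (C) is Proposition 6.

For part (B), take $\Pi$ from Proposition 4. The operator $\mathcal E(\Pi)$ has trace $s-dr$ and rank at most $\min\{s,\,r(s-dr)\}$. So $\|\mathcal E(\Pi)\|_\infty\ge\max\{(s-dr)/s,\,1/r\}$, and Proposition 4 gives the claim.

For part (A), put $a=s/(dr)\ge2$. If $a\le17$, part (B) gives

$$
p(\mathcal E)\ge\frac{a-1}{a^2}\cdot\frac ar\ge\frac{16}{289}\cdot\frac ar\ge\frac1{21}\cdot\frac s{dr^2}.
$$

If $a>17$, let $l_0$ be the largest integer with $4l_0<a-1$. Then $l_0\ge4$ and $a\le4l_0+5\le21l_0/4$. Put $l=\min\{l_0,r\}$. The projector $\Pi$ has rank $(a-1)dr>4dlr$, and there are two cases.

- If $\|\mathcal E(\Pi)\|_\infty>l/4$, Proposition 4 gives $p(\mathcal E)\ge l/(4r)$.
- Otherwise Proposition 5 gives $p(\mathcal E)\ge l/(2r)$.

In both cases

$$
p(\mathcal E)\ge\frac l{4r}\ge\min\left\{\frac14,\frac a{21r}\right\}\ge\frac1{21}\min\left\{1,\frac s{dr^2}\right\}.\qquad∎
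$$

*Proof of Corollary 8.* The channels in question are exactly those of Choi rank at most $r=2^m$. If $n\ge k+m$, then $sd\ge rd^2>r(d^2-1)$. If $n<k+m$, then $sd\le rd^2/2\le r(d^2-1)$. Theorem 1 gives the first claim. The bounds on $p_*$ follow from Theorem 3, because $s/(dr^2)=2^{\,n-k-2m}$. ∎
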